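\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lam}{\lambda}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\tp}{\mathsf{t}}
\newcommand{\leqnw}{\leq_{\nwarrow}}
\newcommand{\leqsw}{\leq_{\swarrow}}
\newcommand{\tab}[3]{\begin{array}{l}\mathtt{#1}\\[-2pt]\mathtt{#2}\\[-2pt]\mathtt{#3}\end{array}}

\begin{document}

\title{A short proof of Hayashi's rule for tensor products with hook representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi showed that the multiplicities in the tensor product of an irreducible
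representation of $\Sym_n$ with a hook representation count the pictures that have a
balanced cocorner. We derive this theorem directly from the Littlewood--Richardson rule.
The proof attaches a weakly decreasing sequence to each picture, and shows that a balanced
cocorner exists exactly when this sequence has no fixed point.
\end{abstract}

\section{Introduction}

When a tensor product of irreducible representations of a group splits into irreducible
summands, one would like to find each multiplicity by counting. For the general linear
groups, this is what the Littlewood--Richardson rule does.

For the irreducible representations $L(\lam)$ of the symmetric group $\Sym_n$, the question
goes back to Murnaghan \cite{Mu}. Products of two hook representations were treated by
Lascoux \cite{La}, Remmel \cite{Re} and Rosas \cite{Ro}. The product of a hook
representation with an arbitrary $L(\lam)$ was decomposed by Blasiak \cite{Bl}, in terms of
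colored tableaux, and by Hayashi \cite{Ha}, in terms of Zelevinsky's pictures \cite{Ze}.
Liu \cite{Li} simplified Blasiak's rule and its proof, and Blasiak and Liu \cite{BL}
recovered it from noncommutative super Schur functions. Recently, Lauda and Panova \cite{LP}
gave a rule for one two-row factor. For arbitrary factors, Guo, Kang and Xiong \cite{GKX}
gave a procedure that marks the right number of tableaux recursively in an ordered list.

In this paper, we give a short proof of Hayashi's theorem \cite[Theorem 4.13]{Ha}. It states
that
$$
 L(\lam)\otimes L(n-m,1^m)\cong\bigoplus_{\mu}|\PH_m(\lam,\mu)|\cdot L(\mu)
$$
for all partitions $\lam$ of $n$ and all $0\le m<n$, where $\PH_m(\lam,\mu)$ is a set of
pictures singled out by having a \emph{balanced cocorner}.

As in \cite{Bl,Ha,Li}, we start from a set that counts the sum of two consecutive hook
multiplicities, and we have to split it into two parts. Hayashi does this by showing that
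every picture has either one balanced cocorner or one balanced corner, and never both. His
argument uses a six-part bumping lemma, auxiliary cocorners outside the diagram, and a
separate existence proof \cite[Lemmas 4.4, 4.8, 4.10--4.12 and Section 4.5]{Ha}.

Our observation is that all this can be replaced by a remark about decreasing sequences. We
record only the column in which each cell of a picture lands. The result is an ordinary
Littlewood--Richardson tableau, from which we read off a sequence
$\tau_1\ge\tau_2\ge\cdots$. Just as for the Durfee square of a partition, exactly one index
$r$ satisfies $\tau_{r+1}\le r\le\tau_r$. The two parts are given by $\tau_r>r$ and
$\tau_r=r$, and one insertion of the letter $r$ leads from the first to the second.

The shortest earlier proof of a hook rule that we know is Liu's. It converts tableaux in two
alphabets through a succession of total orders, and controls the ballot condition at every
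stage. Here there is one alphabet, one order, and at most one changed entry in each column.
Sections \ref{module}, \ref{tableaux} and \ref{bijection} already prove a hook rule;
Sections \ref{pictures} and \ref{balanced} identify it with Hayashi's.

The remaining ingredients are known, although we prove what we need of them.
Proposition \ref{sum} appears in equivalent forms in \cite{Bl,Ha,Li}. Our bijection is
Hayashi's operator $E$ written for tableaux, and is a variant of Schensted insertion for
skew shapes \cite{SS}; Assaf and McNamara \cite{AM} also pair skew tableaux by a single
insertion or deletion. Lemma \ref{dictionary} is the usual translation of pictures into
tableaux \cite{Ze,FG,vL}, and Lemma \ref{local} is an instance of the invariance of lattice
words under Knuth equivalence \cite{Fu}. From \cite{Ha} the proof takes definitions, but no
results.

\section{Preliminaries}

\subsection{Partitions and diagrams}

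We regard a partition as an infinite sequence ending in zeros, and add sequences
componentwise. The set of partitions of $n$ is $\PP_n$. We write $e_k$ for the $k$-th unit
vector, and put $e(C)=\sum_{k\in C}e_k$ for a finite set $C\subset\Z_{>0}$. If $\gamma$ is a
partition, then $\gamma+e_k$ is a partition exactly when $k=1$ or $\gamma_{k-1}>\gamma_k$,
and $\gamma-e_k$ is one exactly when $\gamma_k>\gamma_{k+1}$.

The diagram $D(\lam)=\{(i,j)\in\Z_{>0}^2\mid j\le\lam_i\}$ is drawn like a matrix. A
\emph{corner} of it is a cell whose right and lower neighbors both lie outside it. If
$D(\zeta)\subseteq D(\lam)$, we write $\zeta\subseteq\lam$ and
$D(\lam/\zeta)=D(\lam)\setminus D(\zeta)$. Transposition of cells and of partitions is
denoted by $\tp$.

\subsection{Representations}

The Littlewood--Richardson coefficient $LR^{\lam}_{\zeta,\xi}$ is the multiplicity of
$L(\zeta)\boxtimes L(\xi)$ in the restriction of $L(\lam)$ to $\Sym_{n-m}\times\Sym_m$.
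Since $L(\lam)\otimes\mathrm{sgn}\cong L(\lam^\tp)$, it is unchanged when all three
partitions are transposed. The exterior power $\Lambda_m(\C^n)$ of the permutation module is
induced from the module $1\boxtimes\mathrm{sgn}$ of $\Sym_{n-m}\times\Sym_m$. By Pieri's
rule,
\begin{equation}\label{pieri}
 \Lambda_m(\C^n)\cong L(n-m,1^m)\oplus L(n-m+1,1^{m-1})\qquad(0\le m<n),
\end{equation}
where the second summand is absent for $m=0$. For these facts see \cite{Fu}.

We use the Littlewood--Richardson rule in the following form, due to Zelevinsky \cite{Ze}.
A short proof is given in \cite{St}.

\begin{theorem}\label{LR}
Let $\eta$, $\kappa$ and $\zeta\subseteq\mu$ be partitions. The coefficient
$\sum_\xi LR^{\kappa}_{\eta,\xi}LR^{\mu}_{\zeta,\xi}$ of the Schur function $s_\kappa$ in
$s_\eta s_{\mu/\zeta}$ is the number of semistandard tableaux on $D(\mu/\zeta)$ of content
$\kappa-\eta$ such that, for every $j\ge1$, the sum of $\eta$ and the content of the columns
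$j,j+1,\ldots$ is a partition.
\end{theorem}

\section{The module $\Lambda_m(\C^n)$}\label{module}

From now on, we fix $n\ge1$ and $\lam,\mu\in\PP_n$, and put $l=\mu_1$. Let $g_m$ be the
multiplicity of $L(\mu)$ in $L(\lam)\otimes L(n-m,1^m)$, and let $g_{-1}=0$.

By a \emph{filling} we mean a map $T\colon D(\mu)\to\Z_{\ge0}$ in which each column, read
downwards, consists of zeros followed by strictly increasing positive integers. Either part
may be empty. Let $\eta_j$ be the number of zeros in column $j$, and let $C_j$ be the set of
its positive entries. Put $\eta=(\eta_1,\ldots,\eta_l,0,\ldots)$ and
$$
 \alpha^{l+1}=\eta,\qquad \alpha^j=\alpha^{j+1}+e(C_j)\quad(1\le j\le l).
$$
We call $T$ \emph{admissible} if its rows weakly increase, every $\alpha^j$ is a partition,
and $\alpha^1=\lam^\tp$. Let $W_m$ be the set of admissible fillings with $m$ positive
entries.

\begin{proposition}\label{sum}
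For $0\le m<n$, we have $|W_m|=g_m+g_{m-1}$.
\end{proposition}

\begin{proof}
By \eqref{pieri}, $g_m+g_{m-1}$ is the multiplicity of $L(\mu)$ in
$L(\lam)\otimes\Lambda_m(\C^n)$. By Frobenius reciprocity, this is
$$
 \sum_{\zeta\in\PP_{n-m}}\sum_{\xi\in\PP_m}LR^{\lam}_{\zeta,\xi^\tp}LR^{\mu}_{\zeta,\xi}
 =\sum_{\zeta\in\PP_{n-m}}\sum_{\xi\in\PP_m}LR^{\lam^\tp}_{\zeta^\tp,\xi}LR^{\mu}_{\zeta,\xi}.
$$
By Theorem \ref{LR}, the last inner sum counts the admissible fillings whose zeros occupy
$D(\zeta)$.
\end{proof}

\section{A splitting of $W_m$}

We split $W_m$ into two parts and describe the first part in terms of pictures. The
bijection between the parts for consecutive values of $m$ is constructed at the end.

\subsection{Tableaux}\label{tableaux}

Let $T$ be a filling and let $1\le r\le l$. A \emph{chain from column $r$} is a sequence
$a_r\le a_{r+1}\le\cdots\le a_l$ with $a_j\in C_j$. Let $\tau_r=\tau_r(T)$ be the least last
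term of such a chain, or $\infty$ if there is no chain. Put $\tau_{l+1}=0$. Dropping the
first term of a chain shows that
$$
 \tau_1\ge\tau_2\ge\cdots\ge\tau_l>\tau_{l+1}=0.
$$
Hence \emph{exactly one $r\in\{1,\ldots,l\}$ satisfies $\tau_{r+1}\le r\le\tau_r$}, namely
the largest $r$ with $\tau_r\ge r$. We denote it by $d(T)$. It follows that $W_m$ is the
disjoint union of
\begin{align*}
 H_m&=\{T\in W_m\mid \tau_{r+1}\le r<\tau_r\text{ for some }r\},\\
 H^c_m&=\{T\in W_m\mid \tau_r=r\text{ for some }r\},
\end{align*}
and that in both definitions $r$ can only be $d(T)$.

For a positive integer $b$, the \emph{search for $b$} in $T$ is the recursion
$$
 b_{l+1}=b,\qquad b_j=\max\{c\in C_j\mid c\le b_{j+1}\}\quad(j=l,l-1,\ldots,1).
$$
It \emph{stops in column $r$} if $j=r$ is the first step at which this set is empty.

\begin{lemma}\label{search}
Let $1\le r\le l$.\\
$(1)$ The search for $b$ stops in column $r$ if and only if $\tau_{r+1}\le b<\tau_r$.\\
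$(2)$ If $T$ is admissible and $\tau_{r+1}\le r<\tau_r$, then $\eta_r>\eta_{r+1}$.
\end{lemma}

\begin{proof}
(1) If $b_j$ is defined, then $b_j,\ldots,b_l$ is a chain with last term at most $b$.
Conversely, given such a chain $a_j,\ldots,a_l$, we see for $i=l,\ldots,j$ in turn that
$b_i$ is defined and $b_i\ge a_i$. So $b_j$ is defined exactly when $\tau_j\le b$.

(2) Suppose that $\eta_r=\eta_{r+1}$. If $r<l$, each positive entry of column $r+1$ has a
positive left neighbor. Then every chain from column $r+1$ extends to column $r$, and we get
the contradiction $\tau_r=\tau_{r+1}$. If $r=l$, then $\eta_l=0$, so $C_l$ is non-empty, and
its elements are at least $\tau_l>l$. Then the $l$-th component of $\alpha^l$ is zero and a
later one is positive, which is also impossible.
\end{proof}

\begin{lemma}\label{key}
For $0\le m<n$, we have $|H_m|=|H^c_{m+1}|$.
\end{lemma}

This lemma is proved in Section \ref{bijection}, without using pictures.

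\subsection{Pictures}\label{pictures}

Write $(i,j)\leqnw(i',j')$ if $i\le i'$ and $j\le j'$, and write $(i,j)\leqsw(i',j')$ if
$i\ge i'$ and $j\le j'$. A \emph{picture} is a bijection $\Pi$ between skew diagrams such
that
$$
 x\leqnw x'\ \Longrightarrow\ \Pi(x)\leqsw\Pi(x'),\qquad
 \Pi(x)\leqnw\Pi(x')\ \Longrightarrow\ x\leqsw x'.
$$
Let $\PW_m(\lam,\mu)$ be the set of pictures $\Pi\colon D(\mu^\tp/\zeta^\tp)\to D(\lam/\zeta)$,
where $\zeta$ runs over the partitions of $n-m$ contained in both $\lam$ and $\mu$. For such
a picture, define $T_\Pi\colon D(\mu)\to\Z_{\ge0}$ to be zero on $D(\zeta)$, and let
$T_\Pi(x^\tp)$ be the column index of $\Pi(x)$. Thus row $j$ of the domain of $\Pi$
corresponds to column $j$ of $T_\Pi$, and $\eta=\zeta^\tp$.

\begin{lemma}\label{dictionary}
The map $\Pi\mapsto T_\Pi$ is a bijection from $\PW_m(\lam,\mu)$ onto $W_m$. Its inverse is
given by
\begin{equation}\label{inverse}
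 \Pi(j,N_j(k))=(\alpha^j_k,k)\qquad(k\in C_j),
\end{equation}
where $N_j(k)$ is the number of entries at most $k$ in column $j$, zeros included.
\end{lemma}

\begin{proof}
The first condition on $\Pi$ shows that the rows and columns of $T_\Pi$ weakly increase. If
$x'$ is to the right of $x$ in a row and their images share a column, then
$\Pi(x')\leqnw\Pi(x)$, which violates the second condition. So $T_\Pi$ is a filling. Let
$Z_j$ be the union of $D(\zeta)$ and the images of the rows $j,\ldots,l$. By the second
condition, $Z_j$ is the diagram of a partition. Its column lengths are the components of
$\alpha^j$. Hence $T_\Pi$ is admissible and \eqref{inverse} holds.

Conversely, let $T\in W_m$, let $\zeta=\eta^\tp$, and let $Z_j$ be the diagram with column
lengths $\alpha^j$. The map \eqref{inverse} sends row $j$ bijectively onto
$Z_j\setminus Z_{j+1}$, so it is a bijection onto $D(\lam/\zeta)$. Let $x,x'$ be the cells
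given by the pairs $(j,k)$, $(j',k')$. If $x\leqnw x'$, then $j\le j'$ and $k\le k'$, so
$\alpha^j_k\ge\alpha^{j'}_{k'}$ and $\Pi(x)\leqsw\Pi(x')$. If $\Pi(x)\leqnw\Pi(x')$, then
$k\le k'$, and $j\ge j'$ because $\Pi(x)\in Z_{j'}$. As the rows of $T$ weakly increase,
$N_j(k)\le N_{j'}(k')$, and so $x\leqsw x'$.
\end{proof}

\subsection{Balanced cocorners}\label{balanced}

We recall the definitions of \cite{Ha}. Let $\Pi\in\PW_m(\lam,\mu)$, and let $z$ be a corner
of $D(\zeta)$; Hayashi calls $z$ an inner cocorner of $\lam/\zeta$. Choose a total order
$\prec$ on $D(\lam/\zeta)\cup\{z\}$ that extends $\leqsw$. Start with $y=z$, and visit the
rows $j=l,l-1,\ldots,1$ of the domain. In row $j$, find the right-most cell $x$ with
$\Pi(x)\prec y$, and replace $y$ by $\Pi(x)$. If $s$ is the first row visited that has no
such cell, the process ends, and the \emph{bumping destination} of $z$ is $(s,\eta_s)$. If
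there is no such row, the destination is $(0,\mu^\tp_1)$.

The cell $z$ is a \emph{balanced cocorner} of $\Pi$ if its destination is $z^\tp$. The set
$\PH_m(\lam,\mu)$ consists of the pictures in $\PW_m(\lam,\mu)$ that have a balanced
cocorner.

\begin{lemma}\label{hook}
For any choice of the orders $\prec$, we have $\Pi\in\PH_m(\lam,\mu)$ if and only if
$T_\Pi\in H_m$.
\end{lemma}

\begin{proof}
Let $z=(\eta_r,r)$ be a corner of $D(\zeta)=Z_{l+1}$. We claim that the column indices of
the successive cells $y$ are the terms of the search for $r$ in $T_\Pi$.

Suppose that, on arrival at row $j$, the cell $y$ is a corner of $Z_{j+1}$, lying in column
$b$. The image of row $j$ consists of the cells $p_k=(\alpha^{j+1}_k+1,k)$ with $k\in C_j$.
If $k\le b$, then $p_k$ is strictly lower than $y$, and $p_k\leqsw y$. If $k>b$, then $p_k$
is not lower than the corner $y$, and $y\leqsw p_k$. So the next $y$ is $p_a$ with
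$a=\max\{k\in C_j\mid k\le b\}$, and the process ends if this set is empty. The right
neighbor of $p_a$ is not in $Z_{j+1}$. Nor is it one of the $p_k$, since it is lower than
$y$ and $a$ is maximal. Thus $p_a$ is a corner of $Z_j$, and the claim follows by induction.

By Lemma \ref{search} (1), $z$ is therefore balanced if and only if
$\tau_{r+1}\le r<\tau_r$. By Lemma \ref{search} (2), every column $r$ that satisfies these
inequalities does contain a corner of $D(\zeta)$.
\end{proof}

\subsection{The decomposition rule}

\begin{theorem}[Hayashi]\label{main}
Let $\lam\in\PP_n$ and $0\le m<n$. Then
$$
 L(\lam)\otimes L(n-m,1^m)\cong\bigoplus_{\mu\in\PP_n}|\PH_m(\lam,\mu)|\cdot L(\mu).
$$
\end{theorem}

\begin{proof}
A filling without positive entries has no chains, so $H_0=W_0$. For $0<m<n$,
Lemma \ref{key} gives $|W_m|=|H_m|+|H_{m-1}|$. Comparing with Proposition \ref{sum}, we get
$g_m=|H_m|$ by induction on $m$. Finally, $|H_m|=|\PH_m(\lam,\mu)|$ by
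Lemmas \ref{dictionary} and \ref{hook}.
\end{proof}

In particular, the rule can be stated without pictures or insertion: \emph{$g_m$ is the
number of $T\in W_m$ such that $\tau_r(T)\ne r$ for all $r$.}

\begin{example}
Take $\lam=(5,3,1,1)$, $\mu=(4,3,3)$ and $m=6$. The seven pictures listed in
\cite[Example 4.14]{Ha} give the following fillings. Under each we write
$\tau_1\tau_2\tau_3\tau_4$.
$$
\setlength{\arraycolsep}{4pt}
\begin{array}{ccccccc}
\tab{0002}{014}{135}&\tab{0001}{024}{135}&\tab{0004}{012}{135}&\tab{0033}{004}{115}&
\tab{0013}{004}{135}&\tab{0023}{014}{035}&\tab{0013}{024}{035}\\[14pt]
\infty\infty\infty2&\infty\infty\infty1&4444&3333&\infty\infty33&\infty333&\infty\infty33
\end{array}
$$
The third has $\tau_4=4$ and the last four have $\tau_3=3$. Hence $g_6=2$ and $g_5=5$.
\end{example}

\subsection{The bijection}\label{bijection}

It remains to prove Lemma \ref{key}. The next lemma treats a single column.

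\begin{lemma}\label{local}
Let $1\le a\le b$ be integers, and let $C\subset\Z_{>0}$ be a finite set with
$C\cap[a,b]=\{a\}$. Suppose that $\gamma$ and $\delta=\gamma+e_b+e(C)$ are partitions. Then
$\gamma+e_b$ is a partition if and only if $\delta-e_a$ is.
\end{lemma}

\begin{proof}
Put $v=\delta-\gamma$. If $b=a+1$, then $v_a=v_b$, so both statements say that
$\gamma_a>\gamma_b$. If $b=a$, then $v_a=2$ and the other components are at most $1$. If
$b>a+1$, then $v_a=v_b=1$ and the components between them vanish. In these last two cases,
$v_a>v_{a+1}$ gives $\delta_a>\delta_{a+1}$, and, when $b>1$, $v_b>v_{b-1}$ gives
$\gamma_{b-1}>\gamma_b$. So both statements are true.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
For fillings $T$ and $T'$, draw an arrow $T\to T'$ if, for some $r\in\{1,\ldots,l\}$, there
are cells $x_r,\ldots,x_l$, with $x_j$ in column $j$, and integers
$$
 0=a_{r-1}<a_r\le a_{r+1}\le\cdots\le a_l=r
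$$
such that $T(x_j)=a_{j-1}$ and $T'(x_j)=a_j$, while $T=T'$ on all other cells. If one of two
arrays related in this way is a filling, then the other is a filling exactly when, for
$r\le j\le l$,
\begin{equation}\label{gap}
 \begin{gathered}
 \text{the entries above $x_j$ are zero or less than $a_{j-1}$,}\\
 \text{and the entries below $x_j$ are greater than $a_j$.}
 \end{gathered}
\end{equation}

Read in $T$, condition \eqref{gap} says that the search for $r$ selects the entries in
$x_l,\ldots,x_{r+1}$ and stops in column $r$, and that $x_r$ holds the lowest zero of that
column. By Lemma \ref{search}, an arrow therefore leaves $T\in W_m$ if and only if
$T\in H_m$. It is unique, since $r=d(T)$.

Read in $T'$, condition \eqref{gap} says that $a_j$ is the least positive entry of column $j$
that is at least $a_{j-1}$, for $j=r,\ldots,l$. If there is a chain from column $r$, this
recursion produces the termwise least one, whose last term is $\tau_r(T')$. So an arrow
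enters $T'\in W_{m+1}$ if and only if $T'\in H^c_{m+1}$. It is unique, since $r=d(T')$.

An arrow raises the number of positive entries by one. Thus it suffices to show that if one
end of an arrow is admissible, then so is the other.

We first compare the columns $j$ and $j+1$, for $r\le j<l$. Note that
$T'(x_j)=a_j=T(x_{j+1})$. If $x_{j+1}$ were lower than $x_j$, then by \eqref{gap} the entry
to the left of $x_{j+1}$ would exceed $a_j$, and the entry to the right of $x_j$ would be
less than $a_j$; neither end would be admissible. So $x_{j+1}$ is not lower than $x_j$. In
the rows of these two cells, both fillings then have entries at most $a_j$ in column $j$, and
entries at least $a_j$ in column $j+1$. In the other rows, the two columns are unchanged.
Hence the rows of both fillings weakly increase, except possibly for $T$ between $x_r$ and
its left neighbor. (There is no such exception for $T'$, because $T'(x_r)>T(x_r)$.)

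Next, let $\alpha^j$ and $\beta^j$ be the vectors attached to $T$ and $T'$. Passing to $T'$
removes a zero from column $r$ and adds a letter $r$, so $\beta^1=\alpha^1$. The first $j$
columns together are unchanged if $j<r$, and gain the letter $a_j$ if $j\ge r$. Therefore
$$
 \beta^j=\alpha^j\quad(j\le r),\qquad
 \beta^{j+1}=\alpha^{j+1}-e_{a_j}\quad(r\le j\le l).
$$
For $r<j\le l$, apply Lemma \ref{local} with $a=a_{j-1}$, $b=a_j$ and the set $C_j$ of $T$.
It gives:
\begin{equation}\label{step}
 \begin{gathered}
 \text{if $\beta^{j+1}$ and $\alpha^j$ are partitions, then}\\
 \text{$\alpha^{j+1}$ is a partition if and only if $\beta^j$ is.}
 \end{gathered}
\end{equation}

Suppose that $T$ is admissible. The rows of $T'$ weakly increase, so $\beta^{l+1}$, which
counts the zeros in its columns, is a partition. By \eqref{step} for $j=l,\ldots,r+1$, every
$\beta^j$ is a partition. Thus $T'$ is admissible.

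Suppose that $T'$ is admissible. As $a=a_r$ is the least positive entry of its column $r$,
either $a=1$ or $\beta^{r+1}_{a-1}=\beta^r_{a-1}\ge\beta^r_a>\beta^{r+1}_a$. So
$\alpha^{r+1}=\beta^{r+1}+e_a$ is a partition. By \eqref{step} for $j=r+1,\ldots,l$, every
$\alpha^j$ is a partition. In particular $\alpha^{l+1}=\eta$ is one, so the left neighbor of
$x_r$, if there is one, holds a zero. Thus $T$ is admissible.
\end{proof}

\end{document}
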